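\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Stabilization of harmonic maps into spheres in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary harmonic maps from a closed Riemannian manifold $(M,g)$ of dimension $n\geq3$ into spheres $\Sph^k$ of large dimension. We prove that there is a constant $N$, depending only on $(M,g)$, such that every such map either takes values in a subsphere of dimension less than $N$ or has Morse index at least $2(k+1)-N$. It follows that the min-max harmonic maps of Karpukhin--Stern stabilize as $k\to\infty$, and that for large $k$ their energy densities maximize the first eigenvalue of the Laplacian with density. This was previously known for $n\leq5$. We also prove stabilization for the maps associated to every higher eigenvalue. The proof needs no global gradient bound and applies to singular maps. Finally, we show that a bound on the energy alone does not imply stabilization on spheres of dimension at least five.
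\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A basic question about a variational problem in high codimension is how many dimensions of the ambient space a solution can occupy. For minimal $2$-spheres in round spheres this was studied by Calabi~\cite{calabi}. Cheng--Li--Yau~\cite{cly} bounded the codimension of a minimal submanifold of a sphere in terms of its volume, and Colding--Minicozzi~\cite{cm} bounded the codimension of an ancient mean curvature flow in terms of its entropy. For harmonic maps from a closed surface into spheres, a bound in terms of the energy was proved by Karpukhin--Stern~\cite{ks-surfaces}, who used it to characterize conformal eigenvalues by min-max.

In~\cite{ks}, Karpukhin--Stern turned to closed manifolds $(M^n,g)$ with $n\geq3$. For each $k\geq3$ they constructed a nonconstant stationary harmonic map $u_k:M\to\Sph^k$ of Morse index at most $k+1$. When $3\leq n\leq5$ they proved that maps with this index bound \emph{stabilize}, meaning that they lie in subspheres whose dimension is bounded independently of $k$. They deduced that for large $k$ the density $|\nabla u_k|^2$ realizes the supremum $\cV_1$ of the normalized first eigenvalue of the Laplacian with density. Their work leaves two stabilization problems open. The first is the case $n\geq6$. The second, which they point out in~\cite[\S1.5]{ks}, concerns the maps of index at most $2k+2$ that arise for the second eigenvalue, to which their argument does not extend.

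Here we solve both problems. Write $E(u)=\int_M|\nabla u|^2$, let $\rank u$ be the dimension of the span of the components of $u$, and let $\cV_m$ be the supremum of the normalized $m$-th eigenvalue, with $\cV_0=0$. Our main result, Theorem~\ref{thm:main}, says that for every $m\geq0$ and $\delta>0$ there is a constant $N=N(M,g,m,\delta)$ such that every stationary harmonic map $u:M\to\Sph^k$ with $E(u)\geq\cV_m+\delta$ satisfies
\begin{equation}\label{eq:intro}
\rank u\leq N\qquad\text{or}\qquad \ind u\geq(m+2)(k+1)-N.
\end{equation}

The proof in~\cite{ks} rests on an $L^6$ bound for $\nabla u$ that is independent of $k$, and on the resulting compactness of the operators $\Delta+|\nabla u|^2$. In high dimensions such a bound is too weak, and for $n\geq7$ stable singularities exist (see Schoen--Uhlenbeck~\cite{su}, Lin--Wang~\cite{lw} and Li~\cite{li}). We therefore make no attempt to estimate $u$ near its singular set. We show that the region where $\nabla u$ is bounded already carries about $(m+1)(k+1)$ negative directions for the energy, and that a large rank forces about $k+1$ further negative directions in the complement of that region. The paper is organized as follows.

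In~\S\ref{sec:prelim} we review the two indices of a sphere-valued harmonic map and show that the numbers $\cV_m$ increase strictly. We also introduce our main tool, a family of variations attached to an arbitrary subspace of $\R^{k+1}$ (Lemma~\ref{lem:fields}).

In~\S\ref{sec:regular} we use monotonicity and $\varepsilon$-regularity to show that the set where $\nabla u$ is large has small capacity and carries little energy. This gives the first family of negative directions (Proposition~\ref{prop:inside}). The second family is constructed in~\S\ref{sec:rank} (Proposition~\ref{prop:outside}).

In~\S\ref{sec:stab} we prove~\eqref{eq:intro} and deduce stabilization for all eigenvalues (Theorem~\ref{thm:stab}). We then show that the min-max energies of~\cite{ks} equal $\cV_1$ for all large $k$, in every dimension (Theorem~\ref{thm:minmax}). Proposition~\ref{prop:example} shows that the hypothesis on the index cannot be replaced by an upper bound on the energy.

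\textbf{Note.} The closest work since~\cite{ks} is that of Vinokurov~\cite{vin1}. By a different method he proves that every $\cV_m$ is realized, in every dimension, by a harmonic map that is smooth outside a set of codimension seven. He also proves that a harmonic map into the Hilbert sphere with finite spectral index has finite rank. That statement concerns one map at a time. Our bound is uniform over all the maps considered, and its hypothesis is on the Morse index, which is what min-max provides. Both features are needed to treat the maps $u_k$.

\textbf{Notation and Conventions.} Throughout, $(M,g)$ is closed and connected, of dimension $n\geq3$. Integrals are taken with respect to the Riemannian volume, over $M$ unless indicated otherwise. Our sign convention is $\Delta=\Div\nabla$. We fix $r_0\in(0,1]$ small compared with the injectivity radius and the curvature scale of $g$. The letters $C$ and $c$ stand for positive constants whose values may vary. They may always depend on $(M,g)$, and any further dependence is stated. \emph{No constant depends on $k$ or on the map $u$.}

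\section{Preliminary Results on Harmonic Maps into Spheres}\label{sec:prelim}

In this section we fix our definitions, recall the relevant eigenvalue problem, and compute the second variation on the fields that we use later.

\subsection{Review of harmonic maps and their indices}

Let $u\in W^{1,2}(M,\Sph^k)$, where $\Sph^k\subset\R^{k+1}$. We write $e=|\nabla u|^2$ and $E(u)=\int e$, and for $a\in\R^{k+1}$ we set $u_a=\langle a,u\rangle$. The map $u$ is \emph{weakly harmonic} if
\begin{equation}\label{eq:hm}
\Delta u+eu=0
\end{equation}
holds when tested against functions in $W^{1,2}\cap L^\infty$. It is \emph{stationary harmonic} if it is also critical for $E$ under reparametrizations of $M$. For a scalar or vector valued $v\in W^{1,2}\cap L^\infty$ we put
\begin{equation*}
Q(v)=\int\big(|\nabla v|^2-e|v|^2\big),
\end{equation*}
and we write $Q(\cdot,\cdot)$ for the associated bilinear form.

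\begin{defn}
A \emph{variation field} along $u$ is a map $v\in W^{1,2}\cap L^\infty(M,\R^{k+1})$ with $\langle v,u\rangle=0$. The \emph{Morse index} $\ind u$ is the supremum of the dimensions of the spaces of variation fields on which $Q$ is negative definite. The \emph{spectral index} $\ind_Su$ is defined in the same way using scalar functions. The \emph{rank} of $u$ is $\rank u=\dim\{u_a:a\in\R^{k+1}\}$.
\end{defn}

Thus $u$ takes values in a totally geodesic subsphere of dimension $\rank u-1$. If $u_a\equiv0$, then $\phi a$ is a variation field for every scalar $\phi\in W^{1,2}\cap L^\infty$. Moreover, on $\R^{k+1}$-valued maps, $Q$ is the direct sum of $k+1$ copies of the scalar form. Hence
\begin{equation}\label{eq:indices}
(k+1-\rank u)\ind_Su\leq\ind u\leq(k+1)\ind_Su.
\end{equation}
Testing the equation for $u_a$ against $\eta^2u_a$, where $\eta$ is Lipschitz, gives
\begin{equation}\label{eq:cutoff}
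Q(\eta u_a)=\int u_a^2|\nabla\eta|^2.
\end{equation}

\subsection{Eigenvalues with density}

For a smooth function $\beta\geq0$ that is not identically zero, let $0=\lambda_0(\beta)<\lambda_1(\beta)\leq\cdots$ be the eigenvalues of the problem $-\Delta\phi=\lambda\beta\phi$. Following~\cite{ks}, define
\begin{equation*}
\cV_m=\sup_\beta\ \lambda_m(\beta)\int\beta.
\end{equation*}
For $P\in L^\infty(M)$ let $Q_P(\phi)=\int(|\nabla\phi|^2-P\phi^2)$, and let $\cN(P)$ be the number of negative eigenvalues of $-\Delta-P$. We quote the following result, which is trivial for $m=0$.

\begin{prop}[{\cite{gny}, \cite{gns}, \cite[\S1.3]{ks}}]\label{prop:V}
Each $\cV_m$ is finite, and
\begin{equation*}
\cV_m=\sup\Big\{\int P\ :\ P\in L^\infty(M),\ \cN(P)\leq m\Big\}.
\end{equation*}
The supremum is unchanged if $P$ is required to be smooth and nonnegative.
\end{prop}

\begin{lemma}\label{lem:strict}
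For every $m\geq1$ we have $\cV_m>\cV_{m-1}$.
\end{lemma}
\begin{proof}
Let $P\geq0$ be smooth with $\cN(P)\leq m-1$, and let $r\leq r_0$. By averaging, there is a ball $B=B_r(x)$ with $\int_BP\leq Cr^n\cV_{m-1}$. For $\phi\in W^{1,2}(M)$, let $h$ be the function that is harmonic in $B$ and equals $\phi$ outside $B$, and put $\psi=\phi-h\in W_0^{1,2}(B)$.

Suppose that $h(x)=0$ and let $\kappa\in(0,\frac12)$. The interior gradient estimate gives $\int_{B_{\kappa r}(x)}h^2\leq C\kappa^{n+2}\int_Bh^2$. Using the Poincar\'e inequality for $\psi$, we obtain
\begin{equation*}
\int_{B_{\kappa r}(x)}\phi^2\leq C_1\kappa^{n+2}\int_B\phi^2+C_1r^2\int_B|\nabla\psi|^2.
\end{equation*}
In other words $\int_BP'\phi^2\leq\int|\nabla\psi|^2$, where
\begin{equation*}
P'=P\,\mathbf 1_{M\setminus B}+\frac1{C_1r^2}\big(\mathbf 1_{B_{\kappa r}(x)}-C_1\kappa^{n+2}\mathbf 1_B\big).
\end{equation*}
Since $\int|\nabla\phi|^2=\int|\nabla h|^2+\int|\nabla\psi|^2$ and $P\geq0$, it follows that $Q_{P'}(\phi)\geq Q_P(h)$. After imposing $m-1$ further linear conditions on $\phi$ we have $Q_P(h)\geq0$. Therefore $\cN(P')\leq m$.

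Now fix $\kappa$ so small that $\int_BP'\geq cr^{n-2}$. By Proposition~\ref{prop:V},
\begin{equation*}
\cV_m\geq\int P'\geq\int P+cr^{n-2}-Cr^n\cV_{m-1}.
\end{equation*}
The lemma follows by fixing $r$ small and taking the supremum over $P$.
\end{proof}

\subsection{Variations adapted to a subspace}

Many of our error terms are quadratic forms in a vector $a\in\R^{k+1}$ whose traces are bounded independently of $k$. We dispose of them using the following observation.

\begin{lemma}\label{lem:trace}
Let $S$ be a nonnegative quadratic form on a Euclidean space, with trace at most $\tau$, and let $\theta>0$. Then $S(a)\leq\theta\tau|a|^2$ on a subspace of codimension at most $1/\theta$.
\end{lemma}
\begin{proof}
At most $1/\theta$ eigenvalues of $S$ exceed $\theta\tau$.
\end{proof}

Let $H\subset\R^{k+1}$ be a linear subspace and let $f$ be the orthogonal projection of $u$ to $H$. Put $w=|f|$, and put $\omega=f/w$ where $f\neq0$. For $a\in H$ we write $\omega_a=\langle a,\omega\rangle$ and define
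\begin{equation}\label{eq:X}
X_a=w\,(a-\omega_a\omega),
\end{equation}
with $X_a=0$ where $f=0$. Note that $X_a$ is linear in $a$, that $|X_a|\leq w|a|$, and that $w\omega_a=u_a$.

\begin{lemma}\label{lem:fields}
Let $u$ be weakly harmonic and let $\eta$ be a Lipschitz function. Then $\eta X_a$ is a variation field for each $a\in H$, and
\begin{equation}\label{eq:fields}
Q(\eta X_a)\leq\Big(\int w^2|\nabla\eta|^2-T\Big)|a|^2+S(a),\qquad T=\int_{\{f\neq0\}}\eta^2w^2|\nabla\omega|^2,
\end{equation}
where $T$ is finite and $S$ is a nonnegative quadratic form on $H$ with trace $3T$.
\end{lemma}
\begin{proof}
The map $z\mapsto|z|a-\langle a,z\rangle z/|z|$ is Lipschitz on $H$ and smooth away from the origin. Hence $X_a\in W^{1,2}\cap L^\infty$, and derivatives may be computed by the chain rule almost everywhere on $\{f\neq0\}$. This is also the meaning of $\nabla\omega$. The gradients of $f$, $w$ and $X_a$ vanish almost everywhere on $\{f=0\}$, so this set contributes nothing below. We have $\langle X_a,u\rangle=\langle X_a,f\rangle=0$, and $T$ is finite because $|\nabla f|^2=|\nabla w|^2+w^2|\nabla\omega|^2$.

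Set $W=\eta w$, so that $\eta X_a=Wa-(W\omega_a)\omega$. Since $|\omega|=1$, we compute
\begin{align*}
|\nabla(\eta X_a)|^2&=|a|^2|\nabla W|^2-2\langle\nabla W,\nabla(W\omega_a^2)\rangle+|\nabla(W\omega_a)|^2+W^2\omega_a^2|\nabla\omega|^2\\
&=|a|^2|\nabla W|^2-|\nabla(W\omega_a)|^2+W^2\big(2|\nabla\omega_a|^2+\omega_a^2|\nabla\omega|^2\big),
\end{align*}
where we used $\langle\nabla W,\nabla(W\omega_a^2)\rangle=|\nabla(W\omega_a)|^2-W^2|\nabla\omega_a|^2$. We also have $|\eta X_a|^2=|a|^2W^2-(W\omega_a)^2$ and $W\omega_a=\eta u_a$. Therefore
\begin{equation*}
Q(\eta X_a)=|a|^2Q(W)-Q(\eta u_a)+S(a),\qquad S(a)=\int_{\{f\neq0\}} W^2\big(2|\nabla\omega_a|^2+\omega_a^2|\nabla\omega|^2\big).
\end{equation*}
The trace of $S$ is $3T$, and $Q(\eta u_a)\geq0$ by~\eqref{eq:cutoff}. Finally, $\eta f=W\omega$ gives $Q(W)=Q(\eta f)-T$, and summing~\eqref{eq:cutoff} over an orthonormal basis of $H$ gives $Q(\eta f)=\int w^2|\nabla\eta|^2$.
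\end{proof}

\begin{rmk}
For $H=\R^{k+1}$ we have $w=1$ and $T=\int\eta^2e$, and $X_a=a-u_au$ is the pullback of a conformal field of $\Sph^k$. These variations are classical. They were used by Leung~\cite{leung}, Schoen--Uhlenbeck~\cite{su} and El Soufi~\cite{elsoufi}, and with $\eta=1$ they give the known bound $\ind u\geq k-2$ for nonconstant maps. The freedom to choose $H$ will allow us to make $w$ small where $\nabla\eta\neq0$.
\end{rmk}

\section{Monotonicity, $\varepsilon$-Regularity, and the Regular Region}\label{sec:regular}

In this section $u:M\to\Sph^k$ is stationary harmonic. We show that, under an index bound, a definite part of the instability of $u$ is located where its gradient is bounded.

\subsection{Monotonicity and $\varepsilon$-regularity}

Consider the scale-invariant energy $\Theta(x,r)=r^{2-n}\int_{B_r(x)}e$. The monotonicity formula of Price~\cite{price} involves only the domain metric, and gives
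\begin{equation}\label{eq:mono}
\Theta(x,s)\leq C\,\Theta(x,r)\qquad\text{for }0<s\leq r\leq r_0.
\end{equation}
For a fixed target the next result is due to Evans~\cite{evans} and Schoen~\cite{schoen}. We need its constants to be independent of $k$, so we recall why this is so. We follow the method of Chang--Wang--Yang~\cite{cwy}, which is applied to the Hilbert sphere in~\cite[\S5]{vin2}.

\begin{thm}[$\varepsilon$-regularity]\label{thm:eps}
There is $\varepsilon_0=\varepsilon_0(M,g)>0$ such that if $r\leq r_0$ and $\Theta(x,r)\leq\varepsilon_0$, then $u$ is smooth on $B_{r/8}(x)$ and satisfies $e\leq Cr^{-2}\Theta(x,r)\leq r^{-2}$ there.
\end{thm}
\begin{proof}
Fix $q\in(1,2)$ and define $p$ by $\frac1q=\frac12+\frac1p$. For a ball $B_s(y)\subset B_{r/2}(x)$ we have $\Theta(y,s)\leq C\varepsilon_0$ by~\eqref{eq:mono}. In particular the quantity
\begin{equation*}
\mathcal M(y,s)=\sup_{B_t(z)\subset B_s(y)}t^{1-n/q}\|\nabla u\|_{L^q(B_t(z))}
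\end{equation*}
is at most $C\sqrt{\varepsilon_0}$. The vector fields $J^{ij}=u^j\nabla u^i-u^i\nabla u^j$ are divergence-free, and $\nabla u^i=\sum_ju^jJ^{ij}$. Hence, if $\bar u$ is the mean of $u$ over $B=B_{s/2}(y)$, we have
\begin{equation*}
\Delta u^i=\Div\sum_j(u^j-\bar u^j)J^{ij}.
\end{equation*}
Let $h$ be the harmonic function on $B$ with the same boundary values as $u$. The Calder\'on--Zygmund estimate, followed by the Poincar\'e and John--Nirenberg inequalities, gives
\begin{equation*}
\|\nabla(u-h)\|_{L^q(B)}\leq C\|u-\bar u\|_{L^p(B)}\|\nabla u\|_{L^2(B)}\leq C\sqrt{\varepsilon_0}\,s^{n/q-1}\mathcal M(y,s).
\end{equation*}
All three inequalities hold for Hilbert space valued maps with constants independent of the Hilbert space. For the first one this is the Marcinkiewicz--Zygmund theorem, and for the other two the scalar proofs apply. Together with the interior gradient estimate for $h$, this yields, for $\theta\leq\frac14$,
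\begin{equation*}
(\theta s)^{1-n/q}\|\nabla u\|_{L^q(B_{\theta s}(y))}\leq C\big(\theta+\theta^{1-n/q}\sqrt{\varepsilon_0}\big)\mathcal M(y,s).
\end{equation*}
Choose $\theta$, and then $\varepsilon_0$, so that the right hand side is at most $\frac12\mathcal M(y,s)$. Applying this to $B_{t/\theta}(z)$ for each $B_t(z)\subset B_{\theta s/4}(y)$ gives $\mathcal M(y,\theta s/4)\leq\frac12\mathcal M(y,s)$. By iteration and Morrey's lemma, $u$ is continuous, and hence smooth, in $B_{r/2}(x)$.

The gradient bound now follows, after decreasing $\varepsilon_0$, from the argument of~\cite[Theorem 2.2]{schoen}. That argument uses only~\eqref{eq:mono} and the Bochner inequality $\Delta e\geq-Ce-2e^2$, neither of which involves $k$.
\end{proof}

We record two consequences. First, there is an energy gap: for some $\delta_0=\delta_0(M,g)>0$,
\begin{equation}\label{eq:gap}
E(u)\geq\delta_0\qquad\text{whenever $u$ is nonconstant.}
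\end{equation}
Indeed, if $E(u)$ is small then $u$ is smooth and $e\leq CE(u)$ on $M$, so $u_a>0$ for some $a$. Integrating~\eqref{eq:hm} gives $\int eu_a=0$, and hence $e=0$.

Second, the singular set of $u$ is closed and has zero $(n-2)$-dimensional Hausdorff measure~\cite{evans}, so its complement is connected. By Aronszajn's unique continuation theorem~\cite{aronszajn}, applied to $\Delta u_a+eu_a=0$ on this complement,
\begin{equation}\label{eq:uc}
\text{if $u_a$ vanishes on a nonempty open set, then $u_a\equiv0$.}
\end{equation}

\subsection{The size of the irregular region}

\begin{defn}
For $0<r\leq r_0/48$, the \emph{regular region at scale $r$} is the set $G_r$ of points $x\in M$ such that $u$ is smooth on $B_{6r}(x)$ and satisfies $|\nabla u|\leq1/r$ there.
\end{defn}

The sets $G_r$ are closed, and they increase as $r$ decreases. By Theorem~\ref{thm:eps}, the inequality $\Theta(x,48r)\leq\varepsilon_0$ implies that $x\in G_r$.

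\begin{lemma}\label{lem:capacity}
Let $\Lambda,\varepsilon>0$. For all $r$ small enough in terms of $\Lambda$ and $\varepsilon$, the following holds. If $E(u)\leq\Lambda$, then there is a Lipschitz function $\xi:M\to[0,1]$ supported in $G_r$ such that
\begin{equation*}
|\nabla\xi|\leq\frac1r\qquad\text{and}\qquad\int\big(|\nabla\xi|^2+(1-\xi)^2\big)\leq\varepsilon.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\rho=48r$ and $Z=\{x:\Theta(x,\rho)>\varepsilon_0\}$, so that $M\setminus Z\subset G_r$. If $Z$ is empty we take $\xi=1$. Otherwise let $d$ be the distance to $Z$.

Let $\rho\leq s\leq r_0$. By~\eqref{eq:mono}, each ball of radius $s$ centred on $Z$ carries energy at least $cs^{n-2}$. A maximal disjoint family of such balls thus has at most $C\Lambda s^{2-n}$ members. The concentric balls of radius $3s$ cover $\{d<s\}$, so
\begin{equation}\label{eq:volume}
\vol\{d<s\}\leq C\Lambda s^2.
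\end{equation}
Define $\xi=0$ where $d\leq\rho$, $\xi=1$ where $d\geq\sqrt\rho$, and $\xi=2\log(d/\rho)/|\log\rho|$ in between. For small $r$ we have $|\nabla\xi|\leq1/r$. By~\eqref{eq:volume}, each dyadic range of values of $d$ contributes at most $C\Lambda|\log\rho|^{-2}$ to $\int|\nabla\xi|^2$. Hence $\int|\nabla\xi|^2\leq C\Lambda/|\log\rho|$, while $\int(1-\xi)^2\leq C\Lambda\rho$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $I\geq1$, and suppose that $k\geq11$ and $\ind u\leq I(k+1)$. Then $E(u)\leq\Lambda$ for a constant $\Lambda=\Lambda(M,g,I)$. Moreover, for every $\delta>0$ there is $r=r(M,g,I,\delta)>0$ such that $\int_{M\setminus G_r}e\leq\delta$.
\end{lemma}
\begin{proof}
Call an open set \emph{strongly unstable} if it contains the support of a Lipschitz function $\eta$ with $\int e\eta^2>2\int|\nabla\eta|^2$. For such an $\eta$, Lemma~\ref{lem:fields} with $H=\R^{k+1}$ gives $Q(\eta X_a)<-\frac12T|a|^2+S(a)$ for $a\neq0$. By Lemma~\ref{lem:trace} with $\theta=\frac16$, a strongly unstable set therefore supports a negative definite space of variation fields of dimension at least $k-5\geq\frac12(k+1)$. Hence there are at most $2I$ pairwise disjoint strongly unstable sets.

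Let $\rho\leq r_0$ and let $\{x_i\}$ be a maximal $\rho$-separated subset of $M$. The balls $B_\rho(x_i)$ cover $M$, and each $B_{2\rho}(x_i)$ meets at most $C$ of the balls $B_{2\rho}(x_j)$. Thus $B_{2\rho}(x_i)$ is strongly unstable for at most $CI$ values of $i$. For these values we use the bound $\int_{B_\rho(x_i)}e\leq C\rho^{n-2}E(u)$, which follows from~\eqref{eq:mono}.

For each remaining $i$, take a cutoff function $\eta_i$ supported in $B_{2\rho}(x_i)$, equal to $1$ on $B_\rho(x_i)$, with $|\nabla\eta_i|\leq2/\rho$. Then $\int e(\eta_i\gamma)^2\leq2\int|\nabla(\eta_i\gamma)|^2$ for every Lipschitz function $\gamma$. Summing over all $i$, we find that if $|\gamma|\leq1$ then
\begin{equation}\label{eq:hardy}
\int e\gamma^2\leq CI\rho^{n-2}E(u)+C\int\big(|\nabla\gamma|^2+\rho^{-2}\gamma^2\big).
\end{equation}
Taking $\gamma=1$, and $\rho$ such that $CI\rho^{n-2}\leq\frac12$, bounds $E(u)$. For the second assertion, choose $\rho$ with $CI\rho^{n-2}\Lambda\leq\delta/2$. Then take $\gamma=1-\xi$, where $\xi$ is given by Lemma~\ref{lem:capacity} with $C\rho^{-2}\varepsilon\leq\delta/2$, and note that $\gamma=1$ outside $G_r$.
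\end{proof}

\subsection{Negative directions in the regular region}

\begin{prop}\label{prop:inside}
Given $I\geq1$, $m\geq0$ and $\delta>0$, there are $r>0$ and $N<\infty$ with the following property. Suppose that $k\geq11$, $\ind u\leq I(k+1)$ and $E(u)\geq\cV_m+\delta$. Then $G_r$ is nonempty, and $Q$ is negative definite on a space of variation fields supported in $G_r$ whose dimension is at least $(m+1)(k+1)-N$.
\end{prop}
\begin{proof}
In this proof the constants may depend on $I$, $m$ and $\delta$. By Lemma~\ref{lem:energy} we have $E(u)\leq\Lambda$, and there is $r_1>0$ such that the function $P=e\,\mathbf 1_{G_{r_1}}$ satisfies
\begin{equation*}
0\leq P\leq r_1^{-2},\qquad\int P\geq\cV_m+\frac\delta2.
\end{equation*}
In particular $G_{r_1}$ is nonempty. Let $\sigma=\delta/(4\vol M)$. Then $\int(P-\sigma)>\cV_m$, so by Proposition~\ref{prop:V} the operator $-\Delta-P$ has at least $m+1$ eigenvalues in $[-r_1^{-2},-\sigma)$. Let $\phi_0,\dots,\phi_m$ be corresponding $L^2$-orthonormal eigenfunctions. Elliptic estimates give $\|\phi_j\|_{C^1}\leq C$.

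Take $\xi$ from Lemma~\ref{lem:capacity}, with $r\leq r_1$. For $\phi$ in the span of the $\phi_j$ we have $\|\xi\phi-\phi\|_{W^{1,2}}\leq C\sqrt\varepsilon\|\phi\|_{L^2}$. Since $e\geq P$, we can fix $\varepsilon$, and with it $r$, so that
\begin{equation}\label{eq:margin}
Q(\xi\phi)\leq Q_P(\xi\phi)\leq-\frac\sigma2\|\phi\|_{L^2}^2.
\end{equation}

For $A=(a_0,\dots,a_m)\in(\R^{k+1})^{m+1}$, set
\begin{equation*}
\Psi=\sum_j\xi\phi_ja_j,\qquad\Xi=\sum_j\xi\phi_ju_{a_j}u.
\end{equation*}
Then $\Psi-\Xi$ is a variation field supported in $G_r$. Applying~\eqref{eq:margin} to each coordinate gives $Q(\Psi)\leq-\frac\sigma2|A|^2$. Both $|\nabla\xi|$ and $|\nabla u|$ are at most $1/r$ on $G_r$, so
\begin{equation*}
\|\Psi\|_{W^{1,2}}^2\leq C|A|^2,\qquad\|\Xi\|_{W^{1,2}}^2\leq C\sum_j\|u_{a_j}\|_{W^{1,2}}^2,
\end{equation*}
and $|Q(v,v')|\leq C\|v\|_{W^{1,2}}\|v'\|_{W^{1,2}}$ for maps $v,v'$ supported in $G_r$.

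The form $a\mapsto\|u_a\|^2_{W^{1,2}}$ has trace $\vol M+E(u)\leq C$. By Lemma~\ref{lem:trace}, for each $\theta\in(0,1)$ there is a subspace $L\subset\R^{k+1}$ of codimension at most $1/\theta$ such that $\|\Xi\|_{W^{1,2}}^2\leq C\theta|A|^2$ for $A\in L^{m+1}$. For such $A$,
\begin{equation*}
Q(\Psi-\Xi)\leq\Big(-\frac\sigma2+C\sqrt\theta\Big)|A|^2.
\end{equation*}
Fixing $\theta$ small proves the proposition with $N=(m+1)/\theta$.
\end{proof}

\section{Negative Directions from Large Rank}\label{sec:rank}

In this section we show that a map of large rank is unstable in about $k+1$ directions \emph{outside} its regular region. No bound on the energy or the index is assumed.

\begin{prop}\label{prop:outside}
For every $r\in(0,r_0/48]$ there is $N=N(M,g,r)$ with the following property. Let $u:M\to\Sph^k$ be a stationary harmonic map with $G_r\neq\varnothing$ and $\rank u>N$. Then $Q$ is negative definite on a space of variation fields that vanish on a neighbourhood of $G_r$, whose dimension is at least $k+1-N$.
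\end{prop}
\begin{proof}
We begin with an outline. We choose a subspace $H$ of bounded codimension for which $w$ is much smaller on a neighbourhood of $G_r$ than on a slightly larger one. The fields $X_a$ of~\eqref{eq:X} can then be cut off near $G_r$ at almost no cost, and Lemma~\ref{lem:fields} controls them on the rest of $M$, whatever $u$ does there. The rapid growth of $w$ also makes it strictly subharmonic, and this lets us lower $Q$ by a definite amount by adding a small correction.

In this proof the constants may depend on $r$. They do not depend on the parameter $\varepsilon$ of Step 2 unless we say so.

\emph{Step 1: a cutoff function and a barrier.} Let $\{x_i\}$ be a maximal $\frac r4$-separated subset of $G_r$. It has at most $C$ elements. For $s>0$ put $U_s=\bigcup_iB_{sr}(x_i)$. Then $G_r\subset U_{1/2}$, and on $U_6$ the map $u$ is smooth with $|\nabla u|\leq1/r$.

By multiplying radial cutoff functions centred at the $x_i$, we obtain a smooth $\eta:M\to[0,1]$ such that $\eta=0$ on $U_{1/2}$, the function $1-\eta$ has compact support in $U_1$, and $\|\eta\|_{C^2}\leq C$.

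Let $d_i$ be the distance to $x_i$ and put $\zeta_i=(4r-d_i)_+^p$, with $p\geq3$. On $\{r\leq d_i<4r\}$ we have
\begin{equation*}
\Delta\zeta_i=p(4r-d_i)^{p-2}\big(p-1-(4r-d_i)\Delta d_i\big),
\end{equation*}
and $|\Delta d_i|\leq C$ there. We can thus fix $p$ so large that $\Delta\zeta_i\geq\zeta_i+|\nabla\zeta_i|$ on $\{d_i\geq r\}$. The function $\chi=\eta\sum_i\zeta_i$ is nonnegative, has compact support in $U_6$, vanishes on $U_{1/2}$, and satisfies $\|\chi\|_{C^2}\leq C$. Moreover,
\begin{equation}\label{eq:barrier}
\Delta\chi\geq\chi+|\nabla\chi|\quad\text{on }M\setminus U_1,\qquad\qquad\Delta\chi\geq r^p\quad\text{on }U_3\setminus U_1.
\end{equation}

\emph{Step 2: the choice of $H$.} Each $u_a$ solves the scalar equation $\Delta u_a+eu_a=0$, and $0\leq e\leq r^{-2}$ on $U_6$. Interior estimates give
\begin{equation*}
\sup_{U_{3/2}}|\nabla u_a|\leq C\|u_a\|_{L^2(U_2)}.
\end{equation*}
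Let $\varepsilon\in(0,r/2)$ be a small number to be fixed below, and choose a maximal $\varepsilon$-separated subset of $U_1$. Let $H$ be the space of all $a\in\R^{k+1}$ for which $u_a$ vanishes on this subset. Then $H$ has codimension at most $C\varepsilon^{-n}$, and
\begin{equation*}
\int_{U_1}u_a^2\leq C\varepsilon^2\int_{U_2}u_a^2\qquad\text{for all }a\in H.
\end{equation*}
Define $f$, $w$, $\omega$ and $X_a$ as in~\eqref{eq:X}. Summing the last inequality over an orthonormal basis of $H$ gives $\|w\|_{L^2(U_1)}\leq C\varepsilon\|w\|_{L^2(U_2)}$. By Kato's inequality, $\Delta w\geq-r^{-2}w$ weakly on $U_6$, so the mean value inequality gives $\sup_{U_2}w\leq C\int_{U_3}w$. Therefore
\begin{equation}\label{eq:growth}
\|w\|_{L^2(U_1)}\leq C\varepsilon\int_{U_3}w.
\end{equation}
Now set
\begin{equation*}
\Gamma=\int_{M\setminus U_1}w\,\Delta\chi.
\end{equation*}
If $\varepsilon$ is small then~\eqref{eq:growth} implies that $\int_{U_1}w\leq\frac12\int_{U_3}w$. By~\eqref{eq:barrier} we then have $\int_{U_3}w\leq C\Gamma$, and hence
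\begin{equation}\label{eq:small}
\|w\|_{L^1(U_1)}+\|w\|_{L^2(U_1)}\leq C\varepsilon\Gamma.
\end{equation}
If $\rank u$ exceeds the codimension of $H$, then $u_a\not\equiv0$ for some $a\in H$. By~\eqref{eq:uc} we get $\int_{U_3}w>0$, and so $\Gamma>0$. This is the only place where the rank is used.

\emph{Step 3: the test fields.} For $a\in H$ let $Y_a=a-u_au$, and consider the variation field
\begin{equation*}
v_a=\eta X_a+t\chi Y_a,
\end{equation*}
where $t>0$ will be chosen independently of $a$. This field vanishes on $U_{1/2}$. We estimate the three terms in the expansion of $Q(v_a)$.

By Lemma~\ref{lem:trace}, the form $S$ of Lemma~\ref{lem:fields} satisfies $S(a)\leq T|a|^2$ on a subspace of $H$ of codimension at most $3$. On this subspace the quantity $T$, on which we have no useful bound, cancels from~\eqref{eq:fields}. Since $\nabla\eta$ is supported in $U_1$, we obtain from~\eqref{eq:small} that
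\begin{equation}\label{eq:first}
Q(\eta X_a)\leq|a|^2\int w^2|\nabla\eta|^2\leq C\varepsilon^2\Gamma^2|a|^2.
\end{equation}
Next, $|\nabla u|\leq1/r$ on the support of $\chi$, so there is a constant $C_0$ such that
\begin{equation}\label{eq:second}
Q(\chi Y_a)\leq C_0|a|^2.
\end{equation}

It remains to treat the cross term. The field $\chi Y_a$ is of class $C^2$ with compact support in $U_6$, and by~\eqref{eq:hm} it satisfies
\begin{equation*}
(\Delta+e)(\chi Y_a)=(\Delta\chi+e\chi)\,a-\Delta(\chi u_a)\,u-2\,du\big(\nabla(\chi u_a)\big).
\end{equation*}
We have $\langle X_a,u\rangle=0$ and $\langle X_a,a\rangle=w(|a|^2-\omega_a^2)\geq0$. Integrating by parts, and discarding the nonpositive term that contains $e\chi$, we get
\begin{equation}\label{eq:crossraw}
Q(\eta X_a,\chi Y_a)\leq-\int\eta w\big(|a|^2-\omega_a^2\big)\Delta\chi+\frac2r|a|\int\eta w\,|\nabla(\chi u_a)|.
\end{equation}
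By~\eqref{eq:small}, the region $U_1$ contributes at most $C\varepsilon\Gamma|a|^2$ to the right hand side. On $M\setminus U_1$ we have $\eta=1$, and~\eqref{eq:barrier} together with Young's inequality gives
\begin{equation*}
\frac2r|a|\,|\nabla(\chi u_a)|\leq\frac2r|a|\big(|u_a|+|\nabla u_a|\big)\Delta\chi\leq\Big(\frac14|a|^2+\frac8{r^2}\big(u_a^2+|\nabla u_a|^2\big)\Big)\Delta\chi.
\end{equation*}
Thus~\eqref{eq:crossraw} implies that
\begin{equation*}
Q(\eta X_a,\chi Y_a)\leq\Big(-\frac34+C\varepsilon\Big)\Gamma|a|^2+S'(a),
\end{equation*}
where
\begin{equation*}
S'(a)=\int_{M\setminus U_1}\Big(\omega_a^2+\frac8{r^2}\big(u_a^2+|\nabla u_a|^2\big)\Big)w\,\Delta\chi.
\end{equation*}
The form $S'$ is nonnegative, and its trace over $H$ is at most $\big(1+8r^{-2}(1+r^{-2})\big)\Gamma$. By Lemma~\ref{lem:trace}, we have $S'(a)\leq\frac14\Gamma|a|^2$ on a subspace of $H$ of codimension at most $C$. On this subspace, for small $\varepsilon$,
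\begin{equation}\label{eq:cross}
Q(\eta X_a,\chi Y_a)\leq-\frac14\Gamma|a|^2.
\end{equation}

\emph{Step 4: conclusion.} Let $H'\subset H$ be the intersection of the two subspaces found in Step 3, and take $t=\Gamma/(4C_0)$. For $a\in H'$, the estimates~\eqref{eq:first},~\eqref{eq:second} and~\eqref{eq:cross} give
\begin{equation*}
Q(v_a)\leq\Big(C\varepsilon^2\Gamma^2-\frac t2\Gamma+C_0t^2\Big)|a|^2=\Big(C\varepsilon^2-\frac1{16C_0}\Big)\Gamma^2|a|^2.
\end{equation*}
We now fix $\varepsilon=\varepsilon(M,g,r)$ so small that the earlier requirements hold and the last bracket is negative. The codimension of $H'$ in $\R^{k+1}$ is then bounded by a constant $N=N(M,g,r)$. If $\rank u>N$ then $\Gamma>0$, so $Q(v_a)<0$ for all nonzero $a\in H'$. In particular the linear map $a\mapsto v_a$ is injective on $H'$, and its image is the required space.
\end{proof}

\begin{rmk}
Forcing growth by imposing finitely many linear conditions, as in Step 2, is a familiar device in dimension estimates for harmonic functions; see Colding--Minicozzi~\cite{cm-harmonic}. Splitting the index between a compact region and its complement goes back to Fischer-Colbrie~\cite{fc}. Scalar test functions would only give information on $\ind_Su$, and the lower bound in~\eqref{eq:indices} is empty when $\rank u=k+1$. This is why the fields~\eqref{eq:X} are needed.
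\end{rmk}

\section{Stabilization and Consequences}\label{sec:stab}

In this section we combine the two families of negative directions, apply the result to min-max harmonic maps, and discuss the role of the index hypothesis.

\subsection{The index estimate and stabilization}

\begin{thm}[Index of maps of large rank]\label{thm:main}
Let $(M^n,g)$ be closed and connected, with $n\geq3$. For every integer $m\geq0$ and every $\delta>0$ there is $N=N(M,g,m,\delta)$ such that the following holds for all $k$. If $u:M\to\Sph^k$ is stationary harmonic, with $E(u)\geq\cV_m+\delta$ and $\rank u>N$, then
\begin{equation*}
\ind u\geq(m+2)(k+1)-N.
\end{equation*}
\end{thm}
\begin{proof}
We take $N\geq12$, so that $k\geq11$. We may assume that $\ind u\leq(m+2)(k+1)$. Proposition~\ref{prop:inside} with $I=m+2$ provides a scale $r$, a constant $N'$, and a negative definite space of dimension at least $(m+1)(k+1)-N'$ supported in $G_r\neq\varnothing$. Let $N''$ be the constant of Proposition~\ref{prop:outside} for this $r$. If $\rank u>N''$, we obtain a second negative definite space, of dimension at least $k+1-N''$, whose elements vanish near $G_r$. The two spaces are $Q$-orthogonal because their supports are disjoint. The theorem follows with $N=N'+N''+12$.
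\end{proof}

By~\eqref{eq:gap}, the case $m=0$ and $\delta=\delta_0$ applies to every nonconstant map. This gives the following.

\begin{corr}\label{cor:two}
There is $N=N(M,g)$ such that every stationary harmonic map $u:M\to\Sph^k$ satisfies $\rank u\leq N$ or $\ind u\geq2(k+1)-N$.
\end{corr}

\begin{thm}[Stabilization]\label{thm:stab}
For every $m\geq1$ there is $N_m=N_m(M,g)$ with the following property. Let $u:M\to\Sph^k$ be stationary harmonic with $\ind u\leq m(k+1)$.
\begin{enumerate}
\item[(1)] If $m=1$, or if $E(u)\geq\cV_m$, then $u$ takes values in a totally geodesic subsphere of dimension less than $N_m$.
\item[(2)] If $E(u)\geq\cV_m$ and $k\geq(m+1)N_m$, then $\ind_Su=m$ and $E(u)=\cV_m$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $N_1$ be the constant of Corollary~\ref{cor:two}. For $m\geq2$, let $N_m$ be the constant of Theorem~\ref{thm:main} for the integer $m-1$ and for $\delta=\cV_m-\cV_{m-1}$, which is positive by Lemma~\ref{lem:strict}. If $\rank u>N_m$ then also $k+1>N_m$, and so
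\begin{equation*}
\ind u\geq(m+1)(k+1)-N_m>m(k+1).
\end{equation*}
This contradicts the hypothesis. Hence $\rank u\leq N_m$.

(2) If $\ind_Su\geq m+1$, then part (1) and~\eqref{eq:indices} give $\ind u\geq(m+1)(k+1-N_m)>m(k+1)$. Thus $j=\ind_Su$ is at most $m$. For each $L>0$ the bounded potential $\min(e,L)$ satisfies $\cN(\min(e,L))\leq j$. Applying Proposition~\ref{prop:V} and letting $L\to\infty$, we find that $\cV_m\leq E(u)\leq\cV_j$. By Lemma~\ref{lem:strict} this forces $j=m$ and $E(u)=\cV_m$.
\end{proof}

\begin{rmk}
For $m=1$, part (1) extends~\cite[Proposition 1.4]{ks} from $n\leq5$ to all dimensions. For $m=2$, the hypotheses $E(u)\geq\cV_2$ and $\ind u\leq2k+2$ are exactly the properties of the maps discussed in~\cite[\S1.5]{ks}. By~\eqref{eq:indices}, the theorem also bounds the rank of all stationary harmonic maps with $\ind_Su\leq m$ and $E(u)=\cV_m$, that is, of all those whose energy densities realize $\cV_m$. On round spheres of dimension at least seven, some of these maps are singular~\cite{vin1}.
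\end{rmk}

\subsection{The min-max harmonic maps}

We recall the construction of~\cite[\S2]{ks}, with all energies multiplied by $2$ to match our normalization. For a suitable potential $F$ on $\R^{k+1}$, comparable to the squared distance to $\Sph^k$, set $E_\varepsilon(v)=\int(|\nabla v|^2+\varepsilon^{-2}F(v))$ and
\begin{equation*}
\mathcal E_k=\lim_{\varepsilon\to0}\ \inf_{(v_y)}\ \max_{|y|\leq1}E_\varepsilon(v_y).
\end{equation*}
The infimum is over continuous maps $y\mapsto v_y$ from the closed unit ball of $\R^{k+1}$ to $W^{1,2}(M,\R^{k+1})$ such that $v_y\equiv y$ when $|y|=1$. Karpukhin--Stern prove, for all $n\geq3$ and $k\geq3$, that there is a nonconstant stationary harmonic map $u_k:M\to\Sph^k$ with $E(u_k)=\mathcal E_k$ and $\ind u_k\leq k+1$. The next result is~\cite[Theorem 1.5]{ks} when $n\leq5$.

\begin{thm}\label{thm:minmax}
Let $(M^n,g)$ be closed and connected, with $n\geq3$. For every $k\geq2N_1$, the map $u_k$ takes values in a subsphere of dimension less than $N_1$, has spectral index one, and satisfies
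\begin{equation*}
E(u_k)=\mathcal E_k=\cV_1.
\end{equation*}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:stab} it suffices to know that $\mathcal E_k\geq\cV_1$. This inequality is due to Karpukhin--Stern, and we recall the proof to show that it holds in every dimension.

Let $P\geq0$ be smooth with $\cN(P)\leq1$, and let $\phi_0>0$ be the first eigenfunction of $-\Delta-P$. For any family $(v_y)$ as above, the map $y\mapsto\int\phi_0v_y$ is a positive multiple of the identity on $\{|y|=1\}$. It therefore vanishes at some $y$, and for this $y$ we have
\begin{equation*}
E_\varepsilon(v_y)\geq\int|\nabla v_y|^2\geq\int P|v_y|^2.
\end{equation*}
For almost optimal families the left hand side stays bounded as $\varepsilon\to0$, so $|v_y|\to1$ in $L^2$. Hence $\mathcal E_k\geq\int P$, and Proposition~\ref{prop:V} completes the proof.
\end{proof}

\subsection{Failure of stabilization under an energy bound}

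On a surface, a bound on the energy already bounds the rank~\cite{ks-surfaces}. We observe that the classical harmonic joins of Smith rule this out on spheres of dimension at least five.

\begin{prop}\label{prop:example}
Let $n\geq5$. There are smooth harmonic maps $u$ from the round sphere $\Sph^n$ into round spheres that have arbitrarily large rank and satisfy $E(u)\leq2(n-1)\vol\Sph^n$.
\end{prop}
\begin{proof}
We use the following theorem of Smith~\cite{smith}; see also~\cite{er}. Let $\Phi$ and $\Phi'$ be sphere-valued harmonic maps on $\Sph^p$ and $\Sph^q$, with constant energy densities $|\nabla\Phi|^2>(p-1)^2/4$ and $|\nabla\Phi'|^2>(q-1)^2/4$. Then there is a smooth harmonic map on $\Sph^{p+q+1}$ of the form
\begin{equation*}
u(x\sin t,\,y\cos t)=\big(\Phi(x)\sin\alpha(t),\ \Phi'(y)\cos\alpha(t)\big),\qquad0\leq t\leq\tfrac\pi2,
\end{equation*}
where $\alpha(0)=0$, $\alpha(\frac\pi2)=\frac\pi2$, and $0<\alpha<\frac\pi2$ in between.

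Take $p=2$ and $q=n-3$. Let $\Phi$ be the identity of $\Sph^2$, and let $\Phi'$ be given by a suitably scaled orthonormal basis of the spherical harmonics of degree $\ell$ on $\Sph^q$. The hypotheses hold for large $\ell$. Since $q\geq2$, the rank of $u$ tends to infinity with $\ell$.

The function $h=\sin\alpha(t)$ is smooth and positive away from the subsphere $\{t=0\}$. The first three components of~\eqref{eq:hm} give $\Delta h+(e-2/\sin^2t)h=0$ there. Let $\gamma$ be a Lipschitz function vanishing near $\{t=0\}$. Testing the equation against $\gamma^2/h$ gives
\begin{equation*}
\int\Big(e-\frac2{\sin^2t}\Big)\gamma^2=\int\Big(2\frac\gamma h\langle\nabla\gamma,\nabla h\rangle-\frac{\gamma^2}{h^2}|\nabla h|^2\Big)\leq\int|\nabla\gamma|^2.
\end{equation*}
As $\{t=0\}$ has codimension three, we can let $\gamma$ increase to $1$ with $\int|\nabla\gamma|^2\to0$. We conclude that $E(u)\leq\int2/\sin^2t=2(n-1)\vol\Sph^n$.
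\end{proof}

\begin{rmk}
For $m\geq2$ we have not shown that the condition $\ind u\leq m(k+1)$ bounds the rank without a lower bound on the energy. Proposition~\ref{prop:outside} cannot simply be iterated, because the negative directions that it produces may be concentrated at arbitrarily small scales. We leave open whether the energy hypothesis in Theorem~\ref{thm:stab}(1) can be removed in high dimensions.
\end{rmk}

\end{document}
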